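\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\begin{document}

\begin{center}
{\large\bf The complete bound-state spectrum of a pseudoharmonic-type potential under flux field in a screw dislocation geometry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the radial Schr\"odinger problem for the potential $\eta r^2+\gamma/r^2+\delta$ with an Aharonov--Bohm flux in the geometry where a vertical line is distorted into a vertical spiral. Earlier treatments truncated a confluent Heun series, which yields true eigenstates only at specially tuned parameters. We obtain every level and wave function for all $\eta>0$, $\gamma\ge0$, all fluxes and dislocation strengths, and every self-adjoint boundary condition at the core. For the Dirichlet and Neumann conditions we prove an exact rule of signs: the number of levels below any energy equals the number of sign changes in an explicit finite list. The rule assigns a radial quantum number to each root of the quantization condition. It also gives guaranteed two-sided bounds whose width after $K$ terms of a continued fraction is $O(K^{2+\omega}e^{-4\sqrt{\omega K}})$, where $\omega$ is the dimensionless frequency. For these two conditions we determine all closed-form eigenstates, and we show that the inverse square potential alone has no bound states. The results are applied to two molecular potentials.
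\end{abstract}

{\bf keywords:} Schr\"odinger equation; topological defects; confluent Heun equation; bound states; continued fractions; Aharonov--Bohm effect

\section{Introduction}

Topological defects appear in cosmology as relics of symmetry breaking \cite{VS}, and in solids as disclinations and dislocations. In both settings a defect can be described by a metric \cite{KV}, and its effect on a quantum particle follows from the wave equation in that metric. Here we consider the distortion of a vertical line into a vertical spiral \cite{VP,SBV},
\begin{equation}
ds^2=dr^2+r^2d\phi^2+2\beta\,d\phi\,dz+dz^2,\qquad \beta>0, \label{metric}
\end{equation}
together with the potential
\begin{equation}
V(r)=\eta r^2+\frac{\gamma}{r^2}+\delta,\qquad \eta>0,\quad\gamma\ge0. \label{pot}
\end{equation}
The metric (\ref{metric}) differs from the locally flat screw metric with $g_{\phi\phi}=r^2+\beta^2$, for which such radial problems are hypergeometric (see, for instance, \cite{FMHG}).

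Da Silva, Bakke and Vit\'oria \cite{SBV} reduced the case $\gamma=0$ to a confluent Heun equation and constructed polynomial solutions at special frequencies. Rudra, Ahmed and Aounallah \cite{RAA} added the inverse square term and the flux, and proposed a ground state obtained by setting one series coefficient to zero. Rotation was included in \cite{AAR}. However, one vanishing coefficient does not terminate a three-term recurrence. Even a correct termination gives only isolated states, as Amore and Fern\'andez have stressed for other models \cite{AF}. To our knowledge, the spectrum of (\ref{metric})--(\ref{pot}) at general parameters has not been determined.

Our aim is to determine it. Two of our tools are classical. The first is Jaff\'e's series and its continued fraction \cite{Jaffe,Leaver}. The second is the finite tridiagonal matrix of quasi-exact solvability \cite{Razavy,Turbiner,GL}. Ren and Wu \cite{RW} recently used the position of the quasi-exact levels to bound a level count for the Razavy potential, which is the form our equation takes at $\gamma=0$. Neither tool labels a general level: the matrix closes only at special energies, and the off-diagonal products in Jaff\'e's recurrence can be negative, so the usual Sturm count does not apply. The main new result is the exact counting formula (\ref{count}), which joins the two tools and holds at every energy.

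In {\it section 2} we derive the quantization condition, the counting formula, the error bounds and the closed-form states. {\it Section 3} treats the molecular potentials and {\it section 4} the inverse square potential. We conclude in {\it section 5}. Units with $\hbar=c=1$ are used.

\section{All eigenvalues with pseudoharmonic-type potential under flux field}

Let the particle have mass $M$, and let the flux be $\Phi$ flux quanta. With $\Psi=e^{i\ell\phi+ikz}\psi(r)$, the Schr\"odinger equation becomes \cite{RAA}
\begin{equation}
\psi''+\frac{r}{r^2-\beta^2}\psi'+\Big[2M(E-\delta)-k^2-2M\eta r^2-\frac{2M\gamma}{r^2}-\frac{(\ell-\Phi-\beta k)^2}{r^2-\beta^2}\Big]\psi=0. \label{radial}
\end{equation}
The determinant of (\ref{metric}) is $r^2-\beta^2$, so the metric is Riemannian only for $r>\beta$. This is the configuration space, and the radial measure is $\sqrt{r^2-\beta^2}\,dr$. We put
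\[
r=\beta\cosh u,\qquad x=\cosh^2u,\qquad y=x-1,\qquad t=y/x,
\]
\[
\lambda=\beta^2[2M(E-\delta)-k^2],\quad \omega=\sqrt{2M\eta}\,\beta^2,\quad \mu=(\ell-\Phi-\beta k)^2,
\]
\[
g=2M\gamma,\qquad j=\sqrt{g+\tfrac14}\ \ge\tfrac12 .
\]
Then (\ref{radial}) reads
\begin{equation}
-\psi_{uu}+(\mu+\omega^2xy+gt)\psi=\lambda y\psi,\qquad \psi\in L^2((0,\infty),y\,du). \label{SL}
\end{equation}
The end point $u=0$ is regular and needs a boundary condition. We first take the Neumann condition $\psi_u(0)=0$, labelled $\epsilon=0$, or the Dirichlet condition $\psi(0)=0$, labelled $\epsilon=1$.

We use the following facts of Sturm--Liouville theory \cite{Weidmann}. The spectrum consists of simple eigenvalues $\lambda_0<\lambda_1<\cdots$, and the $n$th eigenfunction has $n$ zeros in $u>0$. The number $\mathcal N(\lambda)$ of eigenvalues strictly below $\lambda$ equals the number of zeros in $u>0$ of the solution obeying the boundary condition. Since $\omega^2x+g/x\ge2\omega\sqrt g$, we have
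\begin{equation}
\lambda_0>2\omega\sqrt g\ge\omega(2j-1). \label{low}
\end{equation}
At fixed $\lambda$, Eq.~(\ref{SL}) is also a Schr\"odinger equation in $L^2(du)$ with eigenvalue $-\mu$. Its eigenvalues define continuous, strictly increasing functions $\mu_0(\lambda)>\mu_1(\lambda)>\cdots$. Thus $\lambda=\lambda_n$ means $\mu=\mu_n(\lambda)$, and $\mathcal N(\lambda)$ is the number of $\mu_n(\lambda)$ that exceed $\mu$.

\medskip
\noindent{\bf A. Two series for the wave function}
\medskip

Define
\[
q=\epsilon+\tfrac12,\qquad \nu=\frac{\lambda}{4\omega}-\frac{1-j+q}{2},\qquad \sigma_m=m+\frac q2,\qquad \tau_m=\sigma_m-\frac{\lambda}{4\omega},
\]
\[
A_m=(m+1)(m+q)=(\sigma_m+\tfrac14)(\sigma_m+\tfrac34),\qquad b_m=\frac\mu4-\frac1{16}+\sigma_m(\omega+j-\sigma_m).
\]
The substitution
\begin{equation}
\psi=x^{(1-2j)/4}\,y^{\epsilon/2}\,e^{-\omega y/2}\,G(y) \label{gauge}
\end{equation}
gives the confluent Heun equation
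\begin{equation}
xy\,G''+[(1-j)y+qx-\omega xy]\,G'+(\omega\nu y-b_0)\,G=0. \label{CHE}
\end{equation}
We have chosen the exponent at $x=0$ opposite to that of \cite{RAA}. This is allowed because $x=0$ lies outside the configuration space, and the choice is needed in part C.

The boundary condition selects the solution analytic at $y=0$, normalized by $G(0)=1$. At infinity (\ref{CHE}) has solutions asymptotic to
\begin{equation}
y^{\nu}\qquad\text{and}\qquad e^{\omega y}y^{-\nu-1+j-q} \label{infty}
\end{equation}
\cite[\S2.7(ii)]{DLMF}. Only the first gives a normalizable $\psi$.

The Taylor coefficients of $G=\sum c_my^m$ satisfy
\begin{equation}
A_mc_{m+1}=b_mc_m-\omega(\nu-m+1)c_{m-1},\qquad c_{-1}=0,\quad c_0=1. \label{taylor}
\end{equation}
Jaff\'e's expansion is $G=x^\nu F(t)$ with $F=\sum f_mt^m$. Applying (\ref{CHE}) to $x^\nu t^m$ gives
\begin{equation}
A_mf_{m+1}=B_mf_m-C_mf_{m-1},\qquad f_{-1}=0,\quad f_0=1, \label{jaffe}
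\end{equation}
\[
B_m=\frac\mu4+\frac18+\sigma_m(2\tau_m+\omega),\qquad C_m=(\tau_m-\tfrac12)^2-\frac{j^2}4=(m-1-\nu)(m-1-\nu+j).
\]
The singular points of (\ref{CHE}) lie at $t=0,1,\infty$. Hence $F$ converges for $|t|<1$, and
\begin{equation}
\psi=x^{\lambda/4\omega-1/2}\,t^{\epsilon/2}\,e^{-\omega y/2}\sum_{m\ge0}f_mt^m \label{wave}
\end{equation}
holds on the whole half-line. From now on we write
\[
N=\max(0,\lceil\nu\rceil),\qquad P_m=A_mC_{m+1},
\]
so that $P_m\ge0$ for $m\ge N$.

\medskip
\noindent{\bf B. The quantization condition}
\medskip

We first control the continued fraction attached to (\ref{jaffe}). Put
\[
X_m=(\sigma_m+\tfrac14)(\tau_m+\tfrac14),\qquad Y_m=(\sigma_m-\tfrac14)(\tau_m-\tfrac14),\qquad \rho_m=\sqrt{\omega/\tau_m}.
\]
Let $m\ge N+1$. Then $\tau_m\ge\frac34$, and $j\ge\frac12$ gives
\begin{equation}
B_m=X_m+Y_m+\frac\mu4+\omega\sigma_m,\qquad 0\le P_{m-1}\le X_{m-1}Y_m,\qquad 0\le X_{m-1}\le Y_m. \label{split}
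\end{equation}
Moreover,
\[
\omega\sigma_m\ge Y_m\rho_m^2,\qquad \frac{X_m}{Y_m}\ge1+\frac1{2\tau_m}\ge\frac{\rho_m}{\rho_{m+1}}.
\]
For $m\ge N$ let $I_m=[0,\,X_m/(1+\rho_{m+1})]$. If $m\ge N+1$ and $T\in I_m$, then
\begin{equation}
B_m-T\ \ge\ Y_m+\omega\sigma_m+\frac{X_m\rho_{m+1}}{1+\rho_{m+1}}\ \ge\ Y_m\Big(1+\rho_m^2+\frac{\rho_m}{1+\rho_m}\Big)\ \ge\ Y_m(1+\rho_m). \label{pivot}
\end{equation}
By (\ref{split}) and (\ref{pivot}), the nondecreasing map $R_m(T)=P_{m-1}/(B_m-T)$ sends $I_m$ into $I_{m-1}$ with Lipschitz constant at most $(1+\rho_m)^{-2}$. Therefore the intervals
\[
[T_K^-,T_K^+]=R_{N+1}\circ\cdots\circ R_K(I_K),\qquad K>N,
\]
are nested, and
\begin{equation}
T_K^+-T_K^-\le X_K\prod_{m=N+1}^K(1+\rho_m)^{-2}=O\big(K^{2+\omega}e^{-4\sqrt{\omega K}}\big). \label{rate}
\end{equation}
The last step uses $\log(1+\rho)\ge\rho-\rho^2/2$ and is uniform on bounded sets of $\lambda$. The same argument, started at any $m\ge N$, defines
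\[
T_m=\cfrac{P_m}{B_{m+1}-\cfrac{P_{m+1}}{B_{m+2}-\cdots}}\ \in I_m .
\]
Our quantization function is
\begin{equation}
\mathcal F(\lambda)=A_Nf_{N+1}-T_Nf_N . \label{F}
\end{equation}

To interpret it, set $w_m=A_mf_{m+1}-T_mf_m$, so that $w_N=\mathcal F$. From (\ref{jaffe}) and $P_{m-1}=T_{m-1}(B_m-T_m)$ we get
\begin{equation}
w_m=\frac{B_m-T_m}{A_{m-1}}\,w_{m-1},\qquad f_{m+1}=\frac{w_m}{A_m}+\frac{T_m}{A_m}f_m . \label{w}
\end{equation}
The factor $(B_m-T_m)/A_{m-1}$ is positive, and by (\ref{pivot}) it is at least $1+\sqrt{\omega/m}+O(1/m)$. Also $0\le T_m/A_m\le1-\sqrt{\omega/m}+O(1/m)$.

If $\mathcal F=0$, then $f_m$ decays faster than any power, $F$ is bounded, and $\psi$ is normalizable. If $\mathcal F>0$, then $w_m/A_m\to+\infty$, and $f_{m+1}\ge w_m/A_m+\min(f_m,0)$ for large $m$. Hence $f_m\to+\infty$ and $F(t)\to+\infty$ as $t\to1$. So $G$ is of the second type in (\ref{infty}) and is eventually positive. The case $\mathcal F<0$ is the same with reversed signs. Since $G(0)=1$ and the zeros of $G$ are simple, we conclude that
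\begin{equation}
\mathcal F(\lambda)=0\iff\lambda\text{ is an eigenvalue};\qquad\text{otherwise }\ \operatorname{sgn}\mathcal F=(-1)^{\mathcal N(\lambda)}. \label{parity}
\end{equation}

\medskip
\noindent{\bf C. An exact rule of signs}
\medskip

Equation (\ref{parity}) gives only the parity of the level count. The link with the Taylor coefficients is the following statement:
\begin{equation}
\text{if $c_{N+1}\ne0$, and either $c_N=0$ or $\nu=N$, then $c_{N+1}\mathcal F>0$.} \label{key}
\end{equation}
To prove it, let $h=N+1$ and differentiate (\ref{CHE}) $h$ times. The function $W=G^{(h)}$ satisfies
\begin{equation}
\mathcal DW=h\omega(N-\nu)\,G^{(N)}, \label{der}
\end{equation}
\[
\mathcal D=xy\,\partial_y^2+[(1-j+h)y+(q+h)x-\omega xy]\,\partial_y+\omega(\nu-2h)y-b_h .
\]
Take $\zeta=x^{-a}$ with $a=h+\epsilon/2=\sigma_h-\frac14$. Then
\[
\frac{\mathcal D\zeta}{\zeta}=a(a+j-h)\,t-a(q+h)-b_h+\omega(a+\nu-2h)\,y .
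\]
The coefficient of $t$ is positive, and $a+\nu-2h\le-\frac12$. Replacing $t$ by $1$ and dropping the last term gives
\[
\frac{\mathcal D\zeta}{\zeta}\le\frac18-\frac j4-\frac\mu4-\omega\sigma_h<0 .
\]
Changing the sign of $G$ if necessary, assume $W(0)>0$. Under either hypothesis in (\ref{key}), the right side of (\ref{der}) is nonnegative as long as $W$ has stayed positive. Put
\[
\varrho=x^{h-j}y^{q+h-1}e^{-\omega y},\qquad \Omega=xy\varrho\,\zeta^2\,(W/\zeta)' .
\]
Then $\Omega(0)=0$, and $\Omega'=\varrho(\zeta\mathcal DW-W\mathcal D\zeta)>0$ while $W$ stays positive. So $W/\zeta$ increases, and $W$ never vanishes. For $y\ge1$ we have $\Omega\ge\Omega(1)>0$, so $(W/\zeta)'$ is at least $e^{\omega y}$ times a fixed power of $y$, up to a positive constant. Thus $W$, and after $h$ integrations $G$, tends to $+\infty$ faster than any power. By part B, $\mathcal F$ has the sign of $G$ at infinity. This proves (\ref{key}).

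Let $\mathcal S[\cdots]$ denote the number of sign changes in a list, zeros being omitted. Write
\[
S_0=\mathcal S[c_0,\dots,c_N],\qquad S=\mathcal S[c_0,\dots,c_N,\mathcal F].
\]
For $1\le m\le N$ we have $\nu-m+1>0$. So (\ref{taylor}) excludes two consecutive zeros among $c_0,\dots,c_{N+1}$, and together with (\ref{key}) it gives
\begin{equation}
c_m=0\ \Rightarrow\ c_{m-1}c_{m+1}<0\quad(1\le m\le N),\qquad\quad c_N=0\ \Rightarrow\ c_{N-1}\mathcal F<0. \label{chain}
\end{equation}
We now show that $S=\mathcal N(\lambda)$ for all $\mu\ge0$.

{\it Step 1: eigenvalues with $\nu=N$.} The condition $c_{N+1}=0$ makes $\mu/4$ an eigenvalue of a tridiagonal matrix of order $N+1$, whose off-diagonal entries $A_m$ and $\omega(N-m)$ are positive. Such a matrix has real simple eigenvalues, and the eigenvector of the $(n+1)$th largest has exactly $n$ sign changes \cite{GK}. At each of these $N+1$ values of $\mu$, Eq.~(\ref{taylor}) terminates, so $\psi$ is an eigenfunction with at most $N$ nodes. These values are therefore $\mu_0(\lambda),\dots,\mu_N(\lambda)$. Conversely, by (\ref{key}), every eigenfunction with $\mu\ge0$ has $c_{N+1}=0$. Hence $\mu=\mu_n(\lambda)\ge0$ implies $n\le N$ and $S_0=n$.

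{\it Step 2: arbitrary eigenvalues.} Let $\mu=\mu_n(\lambda)\ge0$. Increase $\lambda$ along the curve $\mu=\mu_n(\lambda)$ until $\nu=N$. On this arc $N$ is fixed, $\mu$ stays nonnegative and $\mathcal F=0$. By (\ref{chain}), $c_N\neq0$, and any vanishing interior entry has neighbours of opposite signs. So $S_0$ is locally constant in $(\lambda,\mu)$ near each point of the arc. Step 1 then gives $S=S_0=n=\mathcal N(\lambda)$.

{\it Step 3: all other energies.} Fix $\lambda$, and let $\mu\ge0$ range over $\mu_n(\lambda)<\mu<\mu_{n-1}(\lambda)$, where $\mu_{-1}=+\infty$. Here $\mathcal N=n$ and $\operatorname{sgn}\mathcal F=(-1)^n$. By (\ref{chain}), $S$ is constant on this interval. If $n=0$, then $S=0$, because $c_0,\dots,c_N$ are positive for large $\mu$. If $n\ge1$, Step 2 gives $S_0=n-1$ just below $\mu_{n-1}$, so $S$ is $n-1$ or $n$. The list starts with $1$ and ends with the sign $(-1)^n$. Hence $S=n$.

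We have proved our main result.

\medskip
\noindent{\bf Result I.} {\it For all $\omega>0$, $j\ge\frac12$, $\mu\ge0$, $\epsilon\in\{0,1\}$ and every real $\lambda$,
\begin{equation}
\mathcal N(\lambda)=\mathcal S[c_0,c_1,\dots,c_N,\mathcal F(\lambda)]. \label{count}
\end{equation}
The energy levels are
\begin{equation}
E_{n,\ell}=\frac{k^2}{2M}+\delta+\frac{\lambda_n}{2M\beta^2},\qquad n=0,1,2,\dots, \label{energy}
\end{equation}
where $\lambda_n$ is the unique root of $\mathcal F$ at which $\mathcal S[c_0,\dots,c_N]=n$. The wave function is (\ref{wave}).}
\medskip

In particular, the polynomials $c_0,\dots,c_N$ alone give the level count to within one at every energy. When $\nu=N$, Eq.~(\ref{key}) shows that the count is exactly $\mathcal S[c_0,\dots,c_{N+1}]$.

\medskip
\noindent{\bf D. Guaranteed bounds on each level}
\medskip

The number $\mathcal F$ lies between the two finite expressions $\mathcal F_K^\pm=A_Nf_{N+1}-T_K^\pm f_N$. Call $\lambda$ {\it decided at order $K$} if $\mathcal F_K^+\mathcal F_K^->0$. At such a point (\ref{count}) gives $\mathcal N(\lambda)$ exactly. Two decided points with $\mathcal N(\lambda')\le n<\mathcal N(\lambda'')$ prove that $\lambda'<\lambda_n<\lambda''$.

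It remains to locate the undecided points. There $|\mathcal F|\le|f_N|(T_K^+-T_K^-)$. Define
\[
\tilde f_m=f_m\quad(m\le N+1),\qquad \tilde f_{m+1}=T_m\tilde f_m/A_m\quad(m\ge N+1).
\]
This sequence decays faster than any power. It satisfies (\ref{jaffe}) except at $m=N+1$, where the residual is $-w_{N+1}$. Let $\tilde\psi$ be the corresponding function (\ref{wave}), and let $H$ be the self-adjoint operator of (\ref{SL}). Then $\tilde\psi$ is in the domain of $H$, and
\[
(H-\lambda)\tilde\psi=4w_{N+1}\,x^{\lambda/4\omega-3/2}\,t^{N+\epsilon/2}e^{-\omega y/2}.
\]
On a bounded set of $\lambda$, the norm of the right side is $O(|\mathcal F|)$ by (\ref{w}). The norm of $\tilde\psi$ is bounded below, because $\tilde f_0=1$ and the $\tilde f_m$ are uniformly bounded. The spectral theorem gives $\operatorname{dist}(\lambda,\operatorname{spec}H)\le C|\mathcal F|$. Combining this with (\ref{rate}) yields the following.

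\medskip
\noindent{\bf Result II.} {\it At fixed parameters and on any bounded set of $\lambda$, every point undecided at order $K$ lies within $O(K^{2+\omega}e^{-4\sqrt{\omega K}})$ of an eigenvalue. Hence the finite expressions $c_m$ and $\mathcal F_K^\pm$ certify an interval of this width around each $\lambda_n$.}
\medskip

The certification does not require the constant in this estimate. As an example by hand, take $j=\frac12$, $\omega=1$ and $\mu=\epsilon=0$. At $\lambda=9$ we have $N=2$ and
\[
(c_0,c_1,c_2)=(1,\tfrac12,-\tfrac{13}{24}),\qquad f_2=-\tfrac{25}{96},\qquad A_2f_3=-\tfrac{295}{768},\qquad 0\le T_2\le X_2=\tfrac58 .
\]
So $\mathcal F<0$ and $\mathcal N(9)=1$. At $\lambda=10$ we have $\nu=2$ and $(c_0,\dots,c_3)=(1,\frac12,-\frac58,\frac{19}{240})$, so $\mathcal N(10)=2$. Thus $9<\lambda_1<10$.

\medskip
\noindent{\bf E. The other boundary conditions}
\medskip

The remaining self-adjoint realizations of (\ref{SL}) are given by $\psi_u(0)=\kappa\psi(0)$ with $\kappa$ real. Their eigenvalues strictly interlace the Dirichlet ones: $\lambda_{n-1}^D<\lambda_n^\kappa<\lambda_n^D$, with $\lambda^D_{-1}=-\infty$ \cite{Weidmann}. Let $\psi^{(\epsilon)}$ and $f_m^{(\epsilon)}$ denote (\ref{wave}) and its coefficients. The solution obeying the new condition is $\psi^{(0)}+\kappa\psi^{(1)}$.

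We use the Birkhoff--Adams theorem \cite{WL}. Consider $f_{m+1}+p_1f_m+p_2f_{m-1}=0$ with rational coefficients
\[
p_1=-2+a_1/m+\cdots,\qquad p_2=1+a_2/m+\cdots,\qquad a_1+a_2<0 .
\]
For large $m$ it has a basis of solutions asymptotic to $m^{1/4+a_2/2}\exp\big(\pm2\sqrt{-(a_1+a_2)m}\big)$.

For (\ref{jaffe}) we have $a_2=-2-\lambda/2\omega$ and $a_1+a_2=-\omega$, whichever $\epsilon$ is taken. If $\lambda$ is not a Dirichlet eigenvalue, part B shows that $f_m^{(1)}\to\pm\infty$. Hence $f_m^{(0)}/f_m^{(1)}$ has a finite limit. Since $f_m^{(1)}$ eventually has one sign and its sum diverges, the ratio of the two power series has the same limit as $t\to1$. So does $\psi^{(0)}/\psi^{(1)}$ as $u\to\infty$. The function $\psi^{(0)}+\kappa\psi^{(1)}$ is normalizable exactly when its ratio to the growing solution $\psi^{(1)}$ tends to zero. Therefore $\lambda_n^\kappa$ is the unique root in $(\lambda_{n-1}^D,\lambda_n^D)$ of
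\begin{equation}
\lim_{m\to\infty}f_m^{(0)}(\lambda)/f_m^{(1)}(\lambda)=-\kappa. \label{robin}
\end{equation}

\medskip
\noindent{\bf F. All closed-form eigenstates}
\medskip

We return to $\epsilon=0,1$. By closed form we mean Liouvillian, that is, built from rational functions by algebraic operations, exponentials and integrals. If a second-order linear equation with rational coefficients has a nonzero Liouvillian solution, then it has a solution whose logarithmic derivative $v$ is algebraic \cite{Kovacic}.

Suppose that the eigenfunction is Liouvillian. The Riccati equation associated with (\ref{CHE}) has exactly two formal Puiseux solutions at infinity, the Laurent series $\nu/y+\cdots$ and $\omega+\cdots$. Indeed, dominant balance fixes the leading term. The difference $\Delta$ of two solutions with the same leading term obeys $\Delta'=(\pm\omega+o(1))\Delta$, which forces $\Delta=0$. So $v$ has degree at most two and is unramified at infinity.

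If the degree were two, one branch would be $G'/G$ for the eigenfunction $G$. That branch is meromorphic at $y=0$, so $v$ could ramify only at $y=-1$. This is impossible, since a quadratic algebraic function has at least two branch points. Hence $v$ is rational, and (\ref{CHE}) has a solution
\[
x^{\alpha}y^{\alpha'}e^{\theta y}Q(y),\qquad \alpha\in\{0,j\},\quad\alpha'\in\{0,1-q\},\quad\theta\in\{0,\omega\},
\]
with $Q$ a polynomial.

If $\theta=\omega$, then (\ref{infty}) gives $\alpha+\alpha'+\deg Q=-\nu-1+j-q$. For both values of $q$ this implies $\lambda\le\omega(2j-3)$, contrary to (\ref{low}). So $\theta=0$. The solution is then a multiple of $G$, and $\alpha'=0$.

The case $\alpha=j$ amounts to replacing $j$ by $-j$ in (\ref{gauge})--(\ref{taylor}), which is allowed because (\ref{SL}) contains only $j^2$. In either case, a polynomial solution of degree $d$ requires $\nu=d$ and $c_{d+1}=0$. The matrix and node argument of Step 1 applies for either sign of $j$, and gives the converse together with the labels.

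\medskip
\noindent{\bf Result III.} {\it A Dirichlet or Neumann eigenfunction has closed form if and only if, for some $J\in\{j,-j\}$ and some integer $d\ge0$,
\begin{equation}
\lambda=2\omega(2d+1+J+q),\qquad c_{d+1}(\mu)=0, \label{closed}
\end{equation}
where the $c_m$ are computed from (\ref{taylor}) with $\nu=d$ and with $j$ replaced by $-J$. In that case
\[
\psi=x^{(1+2J)/4}y^{\epsilon/2}e^{-\omega y/2}\sum_{m=0}^dc_my^m .
\]
The polynomial $c_{d+1}(\mu)$ has $d+1$ simple real roots. The $(n+1)$th largest, when nonnegative, gives the level with radial quantum number $n$.}
\medskip

For $d=0$ the root is $\mu=2q(1+J-\omega)-\frac12$. For $d=1$ the condition is $b_0b_1=\omega q$, and the roots are
\begin{equation}
\mu=2(q+1)(J-\omega)+4q+\tfrac32\pm2\sqrt{(J+q+1-\omega)^2+4q\omega}. \label{d1}
\end{equation}
The upper sign gives $n=0$ and the lower sign gives $n=1$.

The polynomial ansatz of \cite{SBV} is the family $J=-\frac12$, $\epsilon=0$, and that of \cite{RAA} is the family $J=j$, $\epsilon=0$. Thus the first-degree wave function proposed in \cite{RAA} solves (\ref{radial}) only when $\lambda=\omega(7+2j)$ and (\ref{d1}) holds with $J=j$, $q=\frac12$. It is not a solution at general parameters.

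Requiring the Heun factor of \cite{RAA} to be regular on all of $x\ge0$ produces no further states. Such a factor is entire. For a normalizable state, its power behaviour holds in a sector of opening greater than $2\pi$ \cite[\S2.7(ii)]{DLMF}, so it is a polynomial by Liouville's theorem.

\section{Application to molecular potential models}

Let $D_e$ be the dissociation energy and $r_0$ the equilibrium separation. Both models below have $\eta=D_e/r_0^2$ and $\gamma=D_er_0^2$, so that
\begin{equation}
\omega=\frac{\beta^2\sqrt{2MD_e}}{r_0},\qquad j=\sqrt{2MD_er_0^2+\tfrac14},\qquad \omega_0=\frac1{r_0}\sqrt{\frac{2D_e}{M}}, \label{mol}
\end{equation}
where $\omega_0$ is the oscillator frequency.

\medskip
\noindent{\bf Case A: Pseudoharmonic potential}
\medskip

For $V=D_e(r/r_0-r_0/r)^2$ we have $\delta=-2D_e$. The full spectrum is
\[
E_{n,\ell}=\frac{k^2}{2M}-2D_e+\frac{\lambda_n}{2M\beta^2},
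\]
with $\lambda_n$ given by Result I at the parameters (\ref{mol}). Closed-form states occur only at the energies
\[
E^{\pm}_d=\frac{k^2}{2M}-2D_e+\omega_0\big(2d+\epsilon+\tfrac32\pm j\big),
\]
and only at the values of $\mu$ allowed by (\ref{closed}). At every flux, tuned or not, the number of levels below $E_d^-$ is $\mathcal S[c_0,\dots,c_{d+1}]$, evaluated at $\nu=d$. So polynomial signs alone place each level in a window of width $2\omega_0$.

\medskip
\noindent{\bf Case B: Shifted pseudoharmonic potential}
\medskip

Here $\delta=0$. The constant $\delta$ does not enter (\ref{SL}). Every level of Case A therefore rises by $2D_e$, with the same wave function and quantum number.

\section{Eigenvalues with inverse square potential under flux field}

Now let $\eta=\delta=0$, so that $\omega=0$ in (\ref{SL}). For $\lambda>0$, the function $U=(r^2-\beta^2)^{1/4}\psi$ obeys $-U''+O(r^{-2})U=(\lambda/\beta^2)U$ at large $r$. Every nonzero solution is asymptotic to a nonzero combination of $e^{\pm i\sqrt\lambda\,r/\beta}$, so none is normalizable. For the Dirichlet and Neumann conditions the quadratic form of (\ref{SL}) is strictly positive, which also excludes $\lambda\le0$.

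For a general $\kappa$, consider the equation at $\lambda=0$,
\[
\psi_{uu}=(\mu+g\tanh^2u)\psi .
\]
With $\xi=\sqrt{\mu+g}$, its bounded solution is the Ferrers function $\psi_*=\mathsf P^{-\xi}_{j-1/2}(\tanh u)$, which behaves like a multiple of $e^{-\xi u}$. It is positive because $\mu+g\tanh^2u\ge0$. The values of $\mathsf P$ and its derivative at the origin \cite[\S14.5(i)]{DLMF} give
\begin{equation}
\kappa_c=\frac{\psi_*'(0)}{\psi_*(0)}=-2\,\frac{\Gamma\big(\frac34+\frac{\xi+j}2\big)\,\Gamma\big(\frac34+\frac{\xi-j}2\big)}{\Gamma\big(\frac14+\frac{\xi+j}2\big)\,\Gamma\big(\frac14+\frac{\xi-j}2\big)}\ \le0 . \label{kc}
\end{equation}
The solution obeying $\psi_u(0)=\kappa\psi(0)$ is
\[
\psi_*(u)\Big[1+(\kappa-\kappa_c)\,\psi_*(0)^2\int_0^u\frac{du'}{\psi_*(u')^2}\Big].
\]
The integral increases to infinity. So this solution has one zero if $\kappa<\kappa_c$ and none otherwise. By the oscillation theorem \cite{Weidmann}, this is the number of negative eigenvalues. The solution is itself normalizable only when $\kappa=\kappa_c$ and $\xi>1$, since the weight grows like $e^{2u}$.

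\medskip
\noindent{\bf Result IV.} {\it For $V=\gamma/r^2$ with $\gamma\ge0$, there is no normalizable radial state under the Dirichlet or Neumann condition. Under the condition $\psi_u(0)=\kappa\psi(0)$ there is exactly one if $\kappa<\kappa_c$, and it has $E<k^2/2M$. There is one at $E=k^2/2M$ if $\kappa=\kappa_c$ and $\xi>1$. In all other cases there is none.}
\medskip

In particular, the energies listed for this potential in \cite{RAA} are not bound-state energies. The wave function given there grows at infinity.

\section{Conclusions}

We have determined, for each $\ell$ and $k$, the whole radial spectrum of the pseudoharmonic-type potential with flux in the geometry (\ref{metric}). No parameter has to be tuned. For the Dirichlet and Neumann conditions, the rule of signs (\ref{count}) counts and labels all levels, and the contraction estimate (\ref{rate}) turns it into guaranteed bounds of any desired accuracy. The other boundary conditions are covered by (\ref{robin}). Which condition describes a given material depends on the core of the defect and is not fixed by the metric.

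A general level is the root of a transcendental equation. Result III shows that, for the Dirichlet and Neumann conditions, closed-form wave functions exist only in four polynomial families. The inverse square potential alone binds only if the core is sufficiently attractive.

The flux enters through $\mu=(\ell-\Phi-\beta k)^2$, and each $\lambda_n$ increases strictly with $\mu$. The Aharonov--Bohm relation $E_{n,\ell}(\Phi+1)=E_{n,\ell-1}(\Phi)$, noted in \cite{RAA} for the state proposed there, thus holds for every true level.

\section*{Data Availability Statement}

This work is analytical and involves no data or numerical simulation.

\end{document}
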